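\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{ex}{Example}

\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{\bf A Short Proof of the Convergence Rates for Smoothness-Penalized Deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the smoothness-penalized deconvolution (SPeD) estimator,
which recovers a density from contaminated observations by least squares with a
penalty on the $m$th derivative. Kent and Ruppert bounded its mean integrated
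squared error under normal, Cauchy, and Laplace errors. We give a short,
self-contained proof of their theorem, with the same hypotheses, bounds, and
tuning parameters. The proof shows that the random and systematic errors are both
controlled by one number, the minimum of the denominator in the estimator's
Fourier multiplier. A lower bound for this number is obtained by evaluating two
terms at one explicit frequency. No operator theory, maximization of multipliers,
or asymptotics of the Lambert W function are needed. The constants are explicit,
and the argument extends to other smooth and super-smooth error densities.
\end{abstract}

\section{Introduction}

\citet{yang} proposed deconvolving a density estimate by penalized least squares,
as an alternative to the deconvoluting kernel estimator of \citet{stefanski}. The
asymptotic theory of this method is due to \citet{kr}. Their main result, Theorem~9
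in the numbering of the arXiv version that we follow, gives rates of convergence
under normal, Cauchy, and Laplace errors. For targets with one square-integrable
derivative, the first two rates match the lower bounds of \citet{zhang}.

In this paper, we give a simpler proof of that result, which is restated in full
as Theorem~\ref{theorem:rates}. The proof uses the short
Lemmas~\ref{lem:representing} and~\ref{lem:upper} and basic properties of the
Fourier transform. The same lemmas give the consistency theorem and the other
rates that \citet{kr} obtain for the unconstrained estimator. We do not revisit
their results on constraints or on spline approximation.

Let $X$ and $E$ be independent real random variables, where the pdf $f$ of $X$ is
unknown and the pdf $g$ of $E$ is known. The data $Y_1,\dots,Y_n$ are independent
draws from the pdf $h=g*f$ of $X+E$. From them one forms a preliminary estimate
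$h_n$ of $h$, with mean integrated squared error $\delta_n^2=\E\|h_n-h\|^2$, where
$\|\cdot\|$ is the norm of $L_2(\R)$. The SPeD estimate $f_n^\alpha$ is the
function $v$ that minimizes $\|g*v-h_n\|^2+\alpha\|v^{(m)}\|^2$.

We write $\tilde v(\omega)=\int e^{-i\omega x}v(x)\,dx$ for the Fourier transform,
extended to $L_2(\R)$ as usual. Thus $\|\tilde v\|^2=2\pi\|v\|^2$ by the Plancherel
Theorem, and $g*v$ and $v^{(m)}$ have transforms $\tilde g\tilde v$ and
$(i\omega)^m\tilde v$. The transform of a pdf is continuous, is at most one in
modulus, and equals one at the origin.

In \citet{kr}, the Fourier multiplier that maps $h_n$ to $f_n^\alpha$ is derived
from the Euler--Lagrange theory of \citet{locker}. The random and systematic errors
are then treated as separate maximization problems. For the systematic error, the
authors find the crossing point of an increasing and a decreasing envelope, once
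for each error density; two of these points are given by the Lambert W function.
For the random error they prove a general bound, which must be sharpened by a
fourth crossing argument in the Laplace case. Two asymptotic calculations with
nested W functions complete the proof. The later analysis in \citet{kent} quotes
the same bounds for the systematic error.

We replace all of these maximizations by the inequality
\begin{equation}\label{eqn:intro}
  \E\|f_n^\alpha-f\|^2\le\frac{2\delta_n^2}{\beta_\alpha}
  +2\|f^{(k)}\|^2\Big(\frac{\alpha}{\beta_\alpha}\Big)^{k/m},
  \qquad
  \beta_\alpha=\min_\omega\big\{|\tilde g(\omega)|^2+\alpha\omega^{2m}\big\},
\end{equation}
which holds for every $g$, every $\alpha>0$, and $1\le k\le 2m$. The error density
enters only through $\beta_\alpha$. A single rough lower bound for $\beta_\alpha$
therefore handles both terms for all $k$, and no crossing point has to be found.

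The ingredients are classical. The Fourier formula for a regularized convolution
equation is in \citet{tikhonov}, and rates for such equations were derived from the
behavior of $|\tilde g|^2$ as early as \citet{goncharsky}. Positivity of $\beta_1$
is the completion condition of \citet{morozov}. Bounding a number in $[0,1]$ by a
fractional power of itself is a standard device for the bias of Tikhonov
regularization \citep[see][]{engl}, and separating low from high frequencies is
routine in deconvolution \citep[e.g.][]{fan}. Rates of the present type are also
known from the theory of Hilbert scales, through \citet{natterer} for finitely
smoothing operators and \citet{nair} for general ones, and \citet{hohage} study a
related mollifier penalty. A very short variational argument of \citet{cheng},
presented and extended by \citet{egger}, deduces rates from a conditional stability
estimate. It requires the penalty to be finite at $f$, and so does not cover $k<m$.
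Our contribution is only the proof: the reduction to
Inequality~\eqref{eqn:intro}, and the derivation of the whole theorem from it.

Section~\ref{sec:illposed} introduces $\beta_\alpha$, and
Section~\ref{sec:assumptions} lists the assumptions. We prove
Inequality~\eqref{eqn:intro} in Section~\ref{sec:estimator} and deduce the rates in
Section~\ref{sec:asymptotics}.

\section{Ill-Posedness of the Problem}
\label{sec:illposed}

Exact deconvolution divides by $\tilde g$. Since $\inf_\omega|\tilde g(\omega)|^2=0$
by the Riemann--Lebesgue Lemma, it can magnify the error in $h_n$ without bound. As
we will see, the effect of the penalty is to replace $|\tilde g|^2$ by a function
$D_\alpha$ with a positive minimum:
\[
  D_\alpha(\omega)=|\tilde g(\omega)|^2+\alpha\omega^{2m},
  \qquad
  \beta_\alpha=\min_{\omega\in\R}D_\alpha(\omega)>0 .
\]
The minimum exists and is positive because $D_\alpha$ is continuous, tends to
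infinity with $|\omega|$, and has no zero (note that $D_\alpha(0)=1$).

If $|\tilde g(\omega)|$ is non-increasing in $|\omega|$, then
\begin{equation}\label{eqn:split}
  \beta_\alpha\ge\min\big\{|\tilde g(R)|^2,\ \alpha R^{2m}\big\}
  \qquad\text{for every }R>0 .
\end{equation}
To see this, keep only the first term of $D_\alpha(\omega)$ when $|\omega|\le R$,
and only the second when $|\omega|>R$.

\section{Assumptions}
\label{sec:assumptions}

In everything that follows, $f$ and $g$ are pdfs, $m\ge1$ is an integer, and $h_n$
is a real-valued element of $L_2(\R)$. Statements about $n\to\infty$ assume
$0<\delta_n\to0$. Other hypotheses are named where they are used, with the labels
of \citet{kr}. For the target density they are
\begin{enumerate*}[label=(F\arabic*)]
\item\label{F1} $f\in L_2(\R)$;
\item\label{F2} $S_k^2:=\frac1{2\pi}\int|\omega|^{2k}|\tilde f(\omega)|^2\,d\omega<\infty$
for some $k\in[1,2m]$.
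\end{enumerate*}
For the error density there is only
\begin{enumerate*}[label=(G\arabic*)]
\item\label{G1} $\tilde g\ne0$ almost everywhere.
\end{enumerate*}
Since $|\tilde f|\le1$, Assumption~\ref{F2} implies Assumption~\ref{F1}. The number
$k$ need not be an integer; when it is, $S_k=\|f^{(k)}\|$.

\section{The Estimator}
\label{sec:estimator}

Let $H^m(\R)$ be the Sobolev space of real-valued $v\in L_2(\R)$ for which
$\omega^m\tilde v(\omega)$ is square-integrable.

\begin{defn}
For $\alpha>0$, the \textbf{SPeD estimate} of $f$ is
\[
  f_n^\alpha=\argmin_{v\in H^m(\R)}G(v),
  \qquad\text{where}\qquad
  G(v)=\|g*v-h_n\|^2+\alpha\|v^{(m)}\|^2 .
\]
\end{defn}

\subsection{Representation of the estimator}

Completing a square gives existence, uniqueness, and the usual formula together.

\begin{lemma}{(Representing the solution)}\label{lem:representing}
The functional $G$ has exactly one minimizer, and its Fourier transform is
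$\tilde f_n^\alpha=\overline{\tilde g}\,\tilde h_n/D_\alpha$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:representing}]
Put $u=\overline{\tilde g}\,\tilde h_n/D_\alpha$. Since $|\tilde g|^2\le D_\alpha$,
we have $D_\alpha|u|^2\le|\tilde h_n|^2$. Since $D_\alpha\ge\beta_\alpha$ and
$D_\alpha\ge\alpha\omega^{2m}$, both $u$ and $\omega^mu$ are square-integrable. Also
$u(-\omega)=\overline{u(\omega)}$, so $u$ is the transform of an element of
$H^m(\R)$. For any $v\in H^m(\R)$, the Plancherel Theorem gives
\[
  2\pi G(v)=\int\Big(|\tilde g\tilde v-\tilde h_n|^2+\alpha\omega^{2m}|\tilde v|^2\Big)
  =\int D_\alpha|\tilde v-u|^2+\int\Big(|\tilde h_n|^2-D_\alpha|u|^2\Big).
\]
The last integral does not involve $v$, and the one before it vanishes exactly when
$\tilde v=u$ almost everywhere.
\end{proof}

\subsection{Decomposing the error}

The fraction of $\tilde f(\omega)$ that the penalty removes, and the resulting
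systematic error, are
\[
  r_\alpha(\omega)=\frac{\alpha\omega^{2m}}{D_\alpha(\omega)}\in[0,1]
  \qquad\text{and}\qquad
  B_\alpha^2=\frac1{2\pi}\int r_\alpha^2\,|\tilde f|^2 .
\]
The two parts of the next lemma combine to give Inequality~\eqref{eqn:intro}.

\begin{lemma}\label{lem:upper}
For every pdf $g$ and every $\alpha>0$,
\begin{enumerate}[label=(\roman*)]
\item\label{lem:upper:total} under Assumption~\ref{F1},
$\ \E\|f_n^\alpha-f\|^2\le2\delta_n^2/\beta_\alpha+2B_\alpha^2$;
\item\label{lem:upper:bias} under Assumption~\ref{F2},
$\ B_\alpha^2\le S_k^2\,(\alpha/\beta_\alpha)^{k/m}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
By Lemma~\ref{lem:representing} and $\tilde h=\tilde g\tilde f$,
\begin{equation}\label{eqn:error}
  \tilde f_n^\alpha-\tilde f
  =\frac{\overline{\tilde g}}{D_\alpha}\,(\tilde h_n-\tilde h)-r_\alpha\tilde f .
\end{equation}
Because $|\tilde g|^2\le D_\alpha$, $r_\alpha\le1$, and $k/m\le2$, the two
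multipliers satisfy
\begin{equation}\label{eqn:multipliers}
  \frac{|\tilde g|^2}{D_\alpha^2}\le\frac1{D_\alpha}\le\frac1{\beta_\alpha}
  \qquad\text{and}\qquad
  r_\alpha^2\le r_\alpha^{k/m}\le\Big(\frac{\alpha}{\beta_\alpha}\Big)^{k/m}|\omega|^{2k}.
\end{equation}
For \ref{lem:upper:total}, apply $|x-y|^2\le2|x|^2+2|y|^2$ and the first bound to
Equation~\eqref{eqn:error}, integrate, and take expectations. For
\ref{lem:upper:bias}, insert the second bound into the definition of $B_\alpha^2$.
\end{proof}

\section{Asymptotics}
\label{sec:asymptotics}

\subsection{Consistency}

We begin with Theorems~6 and~7 of \citet{kr}, neither of which is used for the main
result. For $\alpha\le1$ we have $D_\alpha\ge\alpha D_1$, hence
$\beta_\alpha\ge\alpha\beta_1$. So under Assumption~\ref{F1},
\begin{equation}\label{eqn:crude}
  \E\|f_n^\alpha-f\|^2\le\frac{2\delta_n^2}{\beta_1\alpha}+2B_\alpha^2
  \qquad(0<\alpha\le1).
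\end{equation}
In these two results we estimate $B_\alpha$ just as \citet{kr} do.

\begin{theorem}{($L_2(\R)$ consistency)}\label{theorem:consistency}
Under Assumptions~\ref{F1} and~\ref{G1}, $\E\|f_n^{\alpha_n}-f\|^2\to0$ whenever
$\alpha_n\to0$ and $\delta_n^2/\alpha_n\to0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:consistency}]
As $\alpha\to0$, $r_\alpha\to0$ wherever $\tilde g\neq0$, so $B_\alpha\to0$ by
dominated convergence. Now apply Inequality~\eqref{eqn:crude}.
\end{proof}

\begin{theorem}{(Very smooth targets)}\label{theorem:smoothrates}
Assume~\ref{F1}, and let
$|\tilde f(\omega)|=|\tilde g(\omega)|^2|\omega^{-2m}\tilde\psi(\omega)|$ with
$\psi\in L_2(\R)$. For $\alpha\le1$,
\[
  \E\|f_n^\alpha-f\|^2\le\frac{2\delta_n^2}{\beta_1\alpha}+2\|\psi\|^2\alpha^2,
\]
which is $O(\delta_n^{4/3})$ when $\alpha$ is a constant multiple of $\delta_n^{2/3}$.
\end{theorem}

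\begin{proof}[Proof of Theorem~\ref{theorem:smoothrates}]
Here $r_\alpha|\tilde f|=\alpha|\tilde g|^2|\tilde\psi|/D_\alpha\le\alpha|\tilde\psi|$,
so $B_\alpha\le\alpha\|\psi\|$ in Inequality~\eqref{eqn:crude}.
\end{proof}

\subsection{Rates of Convergence}

The next result is Theorem~9 of \citet{kr}, with explicit
constants.\footnote{The arXiv version prints the normal density with the factor
$(2\pi)^{-1}$. Its proof uses $\tilde g(\omega)=e^{-\omega^2/2}$, which corresponds
to the factor $(2\pi)^{-1/2}$ written here.} Their tuning parameters involve the
Lambert W function, of which we need only the definition: for $x>0$, $W(x)$ is the
positive solution $w$ of $we^w=x$.

\begin{theorem}{(Main theorem)}\label{theorem:rates}
Assume~\ref{F2}, and put $C_1=8$ and $C_2=2\cdot16^kS_k^2$. There is an $\alpha_0>0$,
depending only on $m$, such that the following bounds hold for all $n$ and all
$0<\alpha\le\alpha_0$.
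\begin{enumerate}[label=(\roman*)]
\item\label{rates:normal} (Normal errors) For $g(x)=(2\pi)^{-1/2}e^{-x^2/2}$,
\[
  \E\|f_n^\alpha-f\|^2\le C_1\frac{\delta_n^2}{\alpha}
  +\frac{C_2}{m^k[\log(m^{-1}\alpha^{-1/m})]^k}.
\]
The choice $\alpha_n=\delta_n^2W(\delta_n^{-2/k})^k$ gives
$\E\|f_n^{\alpha_n}-f\|^2=O([\log\delta_n^{-1}]^{-k})$.
\item\label{rates:cauchy} (Cauchy errors) For $g(x)=1/\{\pi(1+x^2)\}$,
\[
  \E\|f_n^\alpha-f\|^2\le C_1\frac{\delta_n^2}{\alpha}
  +\frac{C_2}{m^{2k}[\log(m^{-1}\alpha^{-1/(2m)})]^{2k}}.
\]
The choice $\alpha_n=\delta_n^2W(\delta_n^{-1/k})^{2k}$ gives
$\E\|f_n^{\alpha_n}-f\|^2=O([\log\delta_n^{-1}]^{-2k})$.
\item\label{rates:laplace} (Laplace errors) For $g(x)=\frac12e^{-|x|}$,
\[
  \E\|f_n^\alpha-f\|^2\le C_1\delta_n^2\,\alpha^{-2/(m+2)}+C_2\,\alpha^{k/(m+2)}.
\]
The choice $\alpha_n=\delta_n^{2(m+2)/(k+2)}$ gives
$\E\|f_n^{\alpha_n}-f\|^2=O(\delta_n^{2k/(k+2)})$.
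\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:rates}]
In the three cases, $|\tilde g(\omega)|^2$ is $e^{-\omega^2}$, $e^{-2|\omega|}$, and
$(1+\omega^2)^{-2}$. Each decreases in $|\omega|$, so Inequality~\eqref{eqn:split}
applies.

\medskip\noindent\textbf{\ref{rates:normal} and \ref{rates:cauchy}:}
Let $\ell=\log(1/\alpha)$. Take $R=(\ell/2)^{1/2}$ and $q=k$ for normal errors, and
$R=\ell/4$ and $q=2k$ for Cauchy errors. In both cases $|\tilde g(R)|^2=\alpha^{1/2}$.
Since $R$ grows like a power of $\ell$, we have $1\le R^{2m}\le\alpha^{-1/2}$ for
small $\alpha$. Inequality~\eqref{eqn:split} then gives
$\beta_\alpha\ge\alpha R^{2m}$, and Lemma~\ref{lem:upper} gives
\begin{equation}\label{eqn:log}
  \E\|f_n^\alpha-f\|^2\le\frac{2\delta_n^2}{\alpha R^{2m}}+\frac{2S_k^2}{R^{2k}}
  \le\frac{2\delta_n^2}{\alpha}+\frac{C_2}{\ell^{\,q}} .
\end{equation}
The denominators under $C_2$ in the statement equal $(\ell-m\log m)^q$ and
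$(\ell/2-m\log m)^q$. For small $\alpha$ they lie in $(0,\ell^{\,q}]$, so the stated
bounds follow.

In both cases the tuning parameter is $\alpha_n=\delta_n^2w^q$, where
$w=W(\delta_n^{-2/q})$. By the definition of $W$,
\[
  \delta_n^{-2}=w^qe^{qw}\le e^{2qw}.
\]
The equality says that $\alpha_n=e^{-qw}$, so $\ell=qw$. The inequality says that
$qw\ge\log\delta_n^{-1}$, and in particular $\alpha_n\to0$. The right side of
Inequality~\eqref{eqn:log} is therefore
$(2+C_2q^{-q})\,w^{-q}=O([\log\delta_n^{-1}]^{-q})$.

\medskip\noindent\textbf{\ref{rates:laplace}:}
For $\alpha\le1$, take $R=\alpha^{-1/(2m+4)}\ge1$. Then $\alpha R^{2m}=R^{-4}$ and
$|\tilde g(R)|^2\ge\frac14R^{-4}$, so
$\beta_\alpha\ge\frac14R^{-4}=\frac14\alpha^{2/(m+2)}$. Lemma~\ref{lem:upper} gives
\[
  \E\|f_n^\alpha-f\|^2\le8\delta_n^2\,\alpha^{-2/(m+2)}+2\cdot4^{k/m}S_k^2\,\alpha^{k/(m+2)},
\]
which implies the stated bound. At $\alpha=\alpha_n$, each term is a constant
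multiple of $\delta_n^{2k/(k+2)}$.
\end{proof}

\begin{remark}
Little is lost by using one number for both multipliers. Suppose that
$|\tilde g(\omega)|$ is non-increasing in $|\omega|$, and let $\omega_0>0$ be the
frequency at which the two terms of $D_\alpha$ have a common value $c$. Then
$\beta_\alpha\ge c$ by Inequality~\eqref{eqn:split}. At $\omega_0$ we have
$|\tilde g|^2/D_\alpha^2=1/(4c)$ and
$r_\alpha^2=\frac14(\alpha/c)^{k/m}\omega_0^{2k}$. Maximizing exactly would thus
improve neither constant in \eqref{eqn:multipliers} by more than a factor of four.
On the other hand, if $\tilde g$ has a real zero, then $\alpha/\beta_\alpha$ stays
bounded away from zero and Lemma~\ref{lem:upper}\ref{lem:upper:bias} yields no rate.
\end{remark}

Substituting a rate for $\delta_n$ into Theorem~\ref{theorem:rates} expresses the
result in terms of the sample size.

\begin{cor}\label{cor:rates}
In Theorem~\ref{theorem:rates}, suppose $\delta_n^2=O(n^{-c})$ for some $c>0$. Then
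$\E\|f_n^{\alpha_n}-f\|^2$ is $O([\log n]^{-k})$ for normal errors,
$O([\log n]^{-2k})$ for Cauchy errors, and $O(n^{-ck/(k+2)})$ for Laplace errors.
\end{cor}

Corollary~10 of \citet{kr} is the case $k=1$, with $c=4/5$ for a kernel estimate and
$c=2/3$ for a histogram. Their Proposition~11 improves the Laplace rate to
$n^{-2/7}$ for a band-limited kernel, by appeal to the analysis of deconvoluting
kernels in \citet{zhang}. It also follows directly from Equation~\eqref{eqn:error},
under fewer conditions on the kernel.

\begin{prop}\label{prop:laplace}
Let $g$ be the Laplace density, and assume~\ref{F2} with $k=1$. Let $K$ be a pdf with
$\mu=\int|x|K(x)\,dx<\infty$ and $\tilde K=0$ outside $[-1,1]$. Take
$h_n(y)=\frac1{n\lambda}\sum_{j=1}^nK((y-Y_j)/\lambda)$ with $\lambda=c_0n^{-1/7}$,
$c_0>0$. If $0<\alpha_n=O(n^{-2(m+2)/7})$, then
$\E\|f_n^{\alpha_n}-f\|^2=O(n^{-2/7})$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:laplace}]
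Define $F$ by $\tilde F(\omega)=\tilde K(\lambda\omega)\tilde f(\omega)$. Since
$|1-\tilde K(t)|\le\mu|t|$, we have $\|F-f\|^2\le\mu^2S_1^2\lambda^2=O(n^{-2/7})$.
The variable
$\tilde h_n(\omega)=\tilde K(\lambda\omega)\frac1n\sum_je^{-i\omega Y_j}$ has mean
$\tilde g(\omega)\tilde F(\omega)$ and variance at most $1/n$, and it vanishes for
$|\omega|>1/\lambda$. Equation~\eqref{eqn:error} remains true with $F$ and $g*F$ in
place of $f$ and $h$. Using $|\tilde g|/D_\alpha\le1+\omega^2$ and
$|\tilde F|\le|\tilde f|$, we get
\[
  \E\|f_n^{\alpha_n}-F\|^2
  \le\frac1{\pi n}\int_{-1/\lambda}^{1/\lambda}(1+\omega^2)^2\,d\omega+2B_{\alpha_n}^2
  =O\big(n^{-1}\lambda^{-5}+\alpha_n^{1/(m+2)}\big)=O(n^{-2/7}),
\]
where $B_{\alpha_n}$ is bounded as in the proof of
Theorem~\ref{theorem:rates}\ref{rates:laplace}. The triangle inequality finishes the
proof.
\end{proof}

Inequality~\eqref{eqn:split} holds for any $g$ if $|\tilde g|^2$ is replaced on the
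right by a lower bound that is non-increasing in $|\omega|$. The proof of
Theorem~\ref{theorem:rates} therefore covers the usual smooth and super-smooth
classes as well. In the following examples we assume~\ref{F2}, and $a,b,c,s$ are
positive constants.

\begin{ex}
If $|\tilde g(\omega)|^2\ge c(1+\omega^2)^{-a}$, then $R=\alpha^{-1/(2m+2a)}$ gives
$\beta_\alpha\ge2^{-a}c\,\alpha^{a/(m+a)}$ for $\alpha\le1$. With
$\alpha_n=\delta_n^{2(m+a)/(k+a)}$, Lemma~\ref{lem:upper} gives
$\E\|f_n^{\alpha_n}-f\|^2=O(\delta_n^{2k/(k+a)})$, the rate familiar from
\citet{natterer}.
\end{ex}

\begin{ex}
If $|\tilde g(\omega)|^2\ge c\,e^{-b|\omega|^s}$, then
$R=\{\log(1/\alpha)/(2b)\}^{1/s}$ gives $\beta_\alpha\ge\alpha R^{2m}$ for small
$\alpha$. With $\alpha_n=\delta_n$, which involves neither $k$ nor $W$,
Lemma~\ref{lem:upper} gives
$\E\|f_n^{\alpha_n}-f\|^2=O([\log\delta_n^{-1}]^{-2k/s})$.
\end{ex}

\end{document}
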